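# The Price of Explainability for $k$-Medians Is Linear in the Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how the price of explainability for $k$-medians depends on the dimension. A clustering is explainable if it is given by a decision tree with $k$ leaves whose internal nodes each compare one coordinate with a threshold. For the $\ell_1$-norm in $\mathbb R^d$, the best bounds independent of $k$ were $O(d\log^2 d)$ and $\Omega(d)$, due to Esfandiari, Mirrokni, and Narayanan (SODA 2022). We close this gap: the price is $\Theta(\min\{d,\log k\})$, and uniformly random cuts attain it. The dependence on $d$ is the same in every unconditional norm, including the Euclidean norm and $\ell_\infty$, where we prove bounds of $6d+1$ and $\Omega(\min\{d,\log k\})$. For the $\ell_1$-norm we also determine the effect of intrinsic dimension. One may replace $d$ by the dimension of the affine span of the centers. For centers of doubling dimension $\delta$, the price is $\Theta(\delta\log(2+\frac{\log k}{\delta}))$ once $\delta$ exceeds an absolute constant. Our algorithms read only the centers.

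## 1 Introduction

A cluster is easier to interpret when membership is decided by simple tests on individual features. Optimal $k$-medians clusters rarely have this form, because the closest center to a point depends on all of its coordinates at once.

Dasgupta, Frost, Moshkovitz, and Rashtchian [4] call a clustering *explainable* if its clusters are the $k$ leaves of a tree of axis-aligned cuts. The *price of explainability* is the worst-case ratio between the costs of the best explainable clustering and the best unconstrained one. For $k$-medians in the $\ell_1$-norm, they placed it between $\Omega(\log k)$ and $O(k)$.

Gamlath, Jia, Polak, and Svensson [6] obtained $O(\log^2k)$ by ignoring the data points and making uniformly random cuts until the centers of a reference clustering are separated. The same idea was found independently in [5, 13], with an $O(\log k\log\log k)$ analysis. It is now known to give the optimal $O(\log k)$ [7, 14].

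These guarantees do not improve when there are few features. Laber and Murtinho [10] began the study of the dependence on the dimension $d$, with a bound of $O(d\log k)$. Esfandiari et al. [5] showed that the price is bounded by a function of $d$ alone, and that this function lies between $\Omega(d)$ and $O(d\log^2d)$. To our knowledge, this gap has not been narrowed since.

### 1.1 Our contributions

**The dependence on the dimension.** We prove that the random-cut algorithm of [6], without modification, loses a factor of $O(d)$. The price of explainability in $\ell_1^d$ is therefore $\Theta(\min\{d,\log k\})$ for all $d\ge1$ and $k\ge2$.

**Every unconditional norm.** A norm is *unconditional* if changing the signs of coordinates does not affect it. For every such norm, a variant with evenly spaced cuts loses a factor of at most $6d+1$. For every such norm we also prove a lower bound of $\Omega(\min\{d,\log k\})$. Thus the worst-case price over $k$ is always $\Theta(d)$. For the Euclidean norm, applying [5] and comparing norms gives only $O(d^{3/2}\log^2d)$.

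**Intrinsic dimension.** In the $\ell_1$-norm, random cuts adapt to low-dimensional structure even when it is not aligned with the axes. They lose $O(r)$ if the centers span an $r$-dimensional affine subspace, and $O(\delta\log(2+\frac{\log k}{\delta}))$ if the centers have doubling dimension $\delta$. No algorithm improves on either bound. In particular, centers of bounded doubling dimension have worst-case price $\Theta(\log\log k)$.

**Table 1. The price of explainability for $k$-medians.**

| Setting | Earlier upper bounds | Upper bound here | Lower bound |
|---|---|---|---|
| $\ell_1^d$ | $O(d\log^2d)$ [5], $O(\log k)$ [7, 14] | $O(d)$ | $\Omega(\min\{d,\log k\})$ [5] |
| $\ell_p^d$, $p<\infty$ | $\tilde O(p\log^{1+1/p-1/p^2}k)$ [12] | $6d+1$ | $\Omega(\min\{d,\log k\})$, Theorem 3 |
| Any unconditional norm | | $6d+1$ | $\Omega(\min\{d,\log k\})$, Theorem 3 |
| $\ell_1$, affine dimension $r$ | $O(\log k)$ | $O(r)$ | $\Omega(\min\{r,\log k\})$ [5] |
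| $\ell_1$, doubling dimension $\delta$ | $O(\log k)$ | $O(\delta\log(2+\frac{\log k}{\delta}))$ | matching, Theorem 4 |

### 1.2 Technical overview

The analysis in [6] balances two effects of random cuts. Let a point $x$ be at distance $\varepsilon$ from its center $c$, and let cuts arrive at unit rate per unit length. By time $t$, the point is separated from $c$ with probability at most $\varepsilon t$. Meanwhile the diameter of its leaf, which bounds the penalty for a separation, has shrunk. In dimension $d$ this diameter is about $d/t$, so each doubling of $t$ costs $O(d\varepsilon)$.

The difficulty is that the number of doublings is unbounded. Charging the diameter at the moment of separation can lose a factor of $\Omega(k)$ [6]. The sharp analyses [7, 14] instead follow the competition among the centers that the separating cut leaves with $x$, and they pay for the number of competitors.

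We borrow this viewpoint, but we still charge a diameter. We measure it at the last time $\tau$ at which one of these competitors survives the cuts that do not pass between $x$ and $c$. The first cut between $x$ and $c$ does harm only if it arrives before $\tau$. This has probability at most $\varepsilon\tau$, and the penalty is about $d/\tau$. All later cuts between $x$ and $c$ can be charged crudely, because two early ones are quadratically unlikely.

What remains is to estimate the size of one random cell. We use a volume argument for subspaces and chaining for doubling sets. In $\ell_\infty$, independent cuts produce cells whose longest side is too long by a factor of $\log d$. For general norms we therefore use randomly shifted dyadic grids, a standard tool in geometric approximation [1].

**Open problems.** We do not determine the leading constant in $\Theta(d)$. Also, in our doubling lower bound only the centers have small doubling dimension. If the whole data set does, our upper bound still applies, but a data-dependent algorithm might avoid the $\log\log k$ factor.

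### 1.3 Related work

Charikar and Hu [3] studied the dependence on $d$ for $k$-means. There the price is $k^{1-2/d}$ up to polylogarithmic factors, so it is not bounded in terms of $d$. Makarychev and Shan [13] introduced explainable $k$-medians in the Euclidean norm and proved an $\Omega(\log k)$ lower bound. Makarychev, Papanikolaou, and Shan [12] treated all finite $p$. Bandyapadhyay et al. [2] and Kulkarni [9] compute optimal trees in polynomial time for fixed $d$. Our results bound the cost of those trees.

## 2 Preliminaries

Throughout, $\|\cdot\|$ is an unconditional norm on $\mathbb R^d$. Such a norm is monotone: if $|u_i|\le|v_i|$ for all $i$, then $\|u\|\le\|v\|$. A data set is a finite multiset. The **cost** of a clustering $C^1,\dots,C^k$ is $\sum_j\min_\mu\sum_{x\in C^j}\|x-\mu\|$.

A **threshold cut** $(i,\theta)$ **separates** $y$ and $z$ if exactly one of $y_i\le\theta$ and $z_i\le\theta$ holds. The cuts separating $y$ and $z$ have total length $\|y-z\|_1$. A **threshold tree** is a binary decision tree whose internal nodes are threshold cuts.

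Let $\mathcal U$ be a set of $k\ge2$ centers. If each leaf of a threshold tree $T$ contains exactly one center, let $T(x)$ be the center in the leaf of $x$. A random such tree has **ratio** $\alpha$ if
$$\mathbb E\|x-T(x)\|\le\alpha\min_{\mu\in\mathcal U}\|x-\mu\|\qquad\text{for all }x\in\mathbb R^d.$$
Taking optimal centers and summing over the data shows that the price of explainability is then at most $\alpha$.

The **doubling dimension** of $\mathcal U$ is the least $\delta\ge1$ such that every ball of the metric space $\mathcal U$ is covered by $2^\delta$ balls of half its radius. Always $\delta\le\log_2k$. Centers can be chosen among the data points at a loss of a factor $2$, so our upper bounds also apply when the dimension assumption concerns the data.

**Trees from streams of cuts.** Both algorithms use the following procedure from [6].

> **Algorithm 1: Building a tree from a stream of cuts.**
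>
> **Input:** Centers $\mathcal U$ and a stream of cuts.
> 1. Start with one leaf holding $\mathcal U$.
> 2. Take the next cut, and use it to split every leaf that has centers on both sides of it.
> 3. Repeat Step 2 until there are $k$ leaves, and return the tree.

In the analyses we fix a point $x$ and a closest center $c$. We put $\varepsilon=\|x-c\|_1$ and assume $\varepsilon>0$, since otherwise $T(x)=c$. A cut **opposes** a center if it separates that center from $x$. It is **inner** if it opposes $c$, and **outer** otherwise. Cuts that miss the bounding box of $\mathcal U\cup\{x\}$ have no effect and are omitted from the stream. We let the stream continue after the tree is complete.

For a prefix $P$ of the stream, let $A(P)$ be the set of centers opposed by no outer cut of $P$. Note that $c\in A(P)$.

**Lemma 1.** *We have $T(x)\in A(P)$ in each of the following cases.*

*(a) $P$ has no inner cut.*

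*(b) $P$ has exactly one inner cut $\omega$, and some center of $A(P)$ is not opposed by $\omega$.*

*(c) $P$ has exactly one inner cut $\omega$, and $\omega$ opposes all of $A(P')$, where $P'$ is the part of $P$ before $\omega$.*

*Proof.* Call a center alive while it shares a leaf with $x$. The center $T(x)$ is always alive. A cut that opposes all alive centers changes nothing. Any other cut removes exactly the alive centers that it opposes.

In cases (a) and (b), some center is opposed by no cut of $P$. It stays alive, so every cut of $P$ takes effect, and the alive centers end up in $A(P)$. In case (c), the alive set is $A(P')$ when $\omega$ arrives, so $\omega$ changes nothing. Hence $c$ stays alive throughout $P$, and every outer cut takes effect. ∎

## 3 Explainable $k$-medians in the $\ell_1$-norm

In this section the stream consists of independent, uniformly random cuts through the bounding box of $\mathcal U$. As in [7, 14], we generate them by a Poisson process on $[d]\times\mathbb R$ with rate one per unit length and unit time. This gives the same distribution on trees. The number of cuts that separate $y$ and $z$ by time $t$ is Poisson with mean $t\|y-z\|_1$.

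### 3.1 Cost analysis

**Theorem 1.** *Suppose that $\mathcal U\subset\ell_1^d$ has doubling dimension $\delta$ and spans an affine subspace of dimension $r\le d$. Algorithm 1 with uniformly random cuts has ratio*
$$O\Big(\min\Big\{r,\ \delta\log\Big(2+\frac{\log k}{\delta}\Big)\Big\}\Big).$$

**Proof outline.** For a center $c$, let $R_t(c)$ be the largest distance from $c$ to a center that no cut has separated from $c$ by time $t$. Define
$$\Gamma=\max_{c\in\mathcal U}\ \sup_{t>0}\ t\,\big(\mathbb E\,R_t(c)^2\big)^{1/2}.$$
Lemma 2 bounds the ratio by $1+31\Gamma$. This already gives $O(d)$. Indeed, the nearest cuts to $c$ in the $2d$ axis directions lie at independent exponential distances of mean $1/t$. Their sum bounds $R_t(c)$, so $\Gamma^2\le2d(2d+1)$. Lemmas 3 and 4 bound $\Gamma$ in terms of $r$ and $\delta$, which completes the proof of the theorem.

**Formal analysis of the expected cost.**

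**Lemma 2.** *Algorithm 1 with uniformly random cuts has ratio $1+31\Gamma$.*

*Proof.* Let $A_t=A(P)$, where $P$ consists of the cuts arriving by time $t$. Let $\rho(t)=\max_{\mu\in A_t}\|\mu-c\|_1$. The function $\rho$ is nonincreasing and depends only on the outer cuts, which are independent of the inner cuts.

If no inner cut has arrived by time $t$, then $\rho(t)=R_t(c)$. This event has probability $e^{-\varepsilon t}$ and is independent of $\rho(t)$. Therefore
$$\big(\mathbb E\,\rho(t)^2\big)^{1/2}\le\sqrt e\,\Gamma/t\qquad\text{for }0<t\le1/\varepsilon.\tag{1}$$

Let $\sigma_1<\sigma_2$ be the arrival times of the first two inner cuts, and let $\omega$ be the first inner cut. Put
$$\tau=\sup\{t\ge0: A_t\text{ contains a center not opposed by }\omega\},$$
with $\tau=0$ if there is no such $t$. This time depends on the position of $\omega$ and on the outer cuts. Hence $\sigma_1$ is independent of the pair $(\tau,\rho)$.

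Almost surely $\sigma_1\ne\tau$, and no outer cut arrives at time $\sigma_2$. If $\sigma_1>\tau$, then Lemma 1(a,c) gives $T(x)\in A_t$ for all $t<\sigma_2$. If $\sigma_1<\tau$, then Lemma 1(a,b) gives $T(x)\in A_t$ for all $t<\min\{\tau,\sigma_2\}$. In both cases, writing $\rho(\tau-)$ for the left limit,
$$\|T(x)-c\|_1\le\rho(\min\{\sigma_2,1/\varepsilon\})+\mathbf 1[\sigma_1<\tau\le1/\varepsilon]\,\rho(\tau-).\tag{2}$$

The time $\sigma_2$ has density $\varepsilon^2te^{-\varepsilon t}$, so $\mathbb E[1/\sigma_2]=\varepsilon$. By (1) and independence, the first term of (2) has expectation at most $2\sqrt e\,\Gamma\varepsilon$.

Since $\Pr[\sigma_1<t]\le\varepsilon t$, the second term has expectation at most
$$\varepsilon\cdot\mathbb E\big[\tau\rho(\tau-)\,\mathbf 1[0<\tau\le1/\varepsilon]\big].\tag{3}$$

To bound (3), condition on the position of $\omega$. Then $\tau$ is the maximum, over centers not opposed by $\omega$, of the arrival time of the first outer cut opposing that center. If $\tau=0$ or $\tau=\infty$ almost surely, the contribution is zero. Otherwise $\tau$ is a maximum of finitely many exponential variables, and $G(t)=\Pr[\tau>t]$ is continuous.

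A center that survives the outer cuts in $[0,s+t]$ survives those in $[0,s]$ and those in $(s,s+t]$. The cuts in these two periods are independent, so
$$G(s+t)\le G(s)G(t).$$
Choose $m$ with $G(m)=1/2$, and set $t_j=2^jm$ for $j\in\mathbb Z$. For $j\ge0$ we obtain
$$G(t_j)\le2^{-2^j}\qquad\text{and}\qquad G(t_{-j})\ge2^{-2^{-j}}\ge1-2^{-j}.$$
Consequently $\Pr[t_j<\tau\le t_{j+1}]\le2^{1-|j|}$ for every $j\in\mathbb Z$.

When $t_j<\tau\le t_{j+1}$, we have $\tau\rho(\tau-)\le2t_j\rho(t_j)$. Only indices with $t_j\le1/\varepsilon$ contribute to (3). By Cauchy–Schwarz and (1), the quantity (3) is at most
$$2\sqrt e\,\Gamma\varepsilon\sum_{j\in\mathbb Z}2^{(1-|j|)/2}\le27.2\,\Gamma\varepsilon.$$
Adding the two terms gives $\mathbb E\|T(x)-c\|_1\le31\Gamma\varepsilon$. The lemma follows from the triangle inequality. ∎

We next bound $\Gamma$ for centers in a subspace. A convex cell that contains one distant point contains a substantial volume of distant points, and each of these is unlikely to survive.

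**Lemma 3.** $\Gamma\le54r$.

*Proof.* Translate $c$ to the origin, so that $\mathcal U$ lies in an $r$-dimensional linear subspace $V$. Let $K_t$ be the set of points of $V$ not separated from $0$ by time $t$. It is convex and has the same distribution as $K_1/t$. Put $D_t=\sup_{y\in K_t}\|y\|_1$. Since $R_t(c)\le D_t$, it suffices to show $\mathbb ED_1^2\le(54r)^2$.

Write $|K|$ for volume in $V$. The set $K_1$ lies between two balls of $V$ whose radii are the minimum and the sum of $2d$ exponential variables. Thus $\ln|K_1|$ is integrable, and scaling gives $\mathbb E\ln(|K_1|/|K_2|)=r\ln2$.

Given $K_1$, a point $y\in K_1$ belongs to $K_2$ with probability $e^{-\|y\|_1}$. Hence
$$W=\frac1{|K_1|}\int_{K_2}e^{\|y\|_1}\,dy$$
has mean $1$, and $\mathbb E\ln W\le0$ by Jensen's inequality.

Take $z$ in the closure of $K_2$ with $\|z\|_1=D_2$. The set $\frac23z+\frac13K_2$ lies in that closure and has volume $3^{-r}|K_2|$. All its points have norm at least $D_2/3$. It follows that
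$$D_2/3\le r\ln3+\ln(|K_1|/|K_2|)+\ln W.$$
Taking expectations, $\mathbb ED_1=2\,\mathbb ED_2\le6r\ln6\le11r$.

Finally, let $f(u)=\Pr[D_1>u]=\Pr[D_u>1]$. The set $K_{u+v}$ is an intersection of independent copies of $K_u$ and $K_v$, so $f(u+v)\le f(u)f(v)$. Markov's inequality gives $f(22r)\le1/2$, and therefore $f(22rn)\le2^{-n}$ for integers $n\ge0$. We conclude that
$$\mathbb ED_1^2\le(22r)^2\sum_{n\ge0}(2n+1)2^{-n}=6(22r)^2\le(54r)^2.\qquad∎$$

For doubling sets we use chaining over nets, as Indyk and Naor [8] did for random projections.

**Lemma 4.** $\Gamma=O(\delta\log(2+\frac{\log k}{\delta}))$.

*Proof.* By scaling, assume $t=1$. Let $N(y,z)$ be the number of cuts that separate $y$ and $z$ by time $1$. It satisfies the triangle inequality. Let $J\ge4$ be the least integer with $\delta2^J\ge\log_2k$. Fix $D\ge80\delta J$, and let
$$Z=\{z\in\mathcal U:D<\|z-c\|_1\le2D\}.$$
We show that, except with probability $2e^{-D/4}$, every $z\in Z$ has $N(c,z)>0$.

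For $4\le j\le J$, apply the doubling property $2^j+1$ times. This gives a map $\pi_j:Z\to\mathcal U$ that takes at most $2^{\delta(2^j+1)}$ values and satisfies $\|z-\pi_j(z)\|_1\le2^{-2^j}D$. Put $\pi_{J+1}(z)=z$.

Call $(\pi_j(z),\pi_{j+1}(z))$ a $j$-link. Each $j$-link has length at most $2\cdot2^{-2^j}D$, and there are at most $2^{4\delta2^j}$ of them. For $j=J$, this count holds because $k\le2^{\delta2^J}$.

Let $m_j=2^{-j}D+10\delta$. A Poisson variable of mean $\lambda\le m$ is at least $m$ with probability at most $(e\lambda/m)^m$. For a $j$-link with $j\ge4$,
$$e\lambda/m_j\le2e\cdot2^j\cdot2^{-2^j}\le2^{-2^{j-1}}.$$
So the link is separated by $m_j$ or more cuts with probability at most $2^{-D/2-5\delta2^j}$. By a union bound, except with probability $2^{-D/2}$, this happens to no link. In that case every $z\in Z$ satisfies
$$N(z,\pi_4(z))\le\sum_{j=4}^Jm_j\le D/8+10\delta J\le D/4.$$

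Each point $y=\pi_4(z)$ is at distance at least $0.99D$ from $c$. Thus
$$\Pr[N(c,y)\le D/4]\le e^{D/4}\,\mathbb Ee^{-N(c,y)}\le e^{D/4-0.99(1-1/e)D}\le e^{-D/3}.$$
There are at most $2^{17\delta}\le e^{D/12}$ such points. A union bound and the triangle inequality for $N$ now prove the claim about $Z$.

Summing over $D=u,2u,4u,\dots$ gives $\Pr[R_1(c)>u]\le4e^{-u/4}$ for all $u\ge80\delta J$. Hence $\Gamma=O(\delta J)$. ∎

### 3.2 Implementation details

The algorithm needs to know neither $r$ nor $\delta$. It is exactly the algorithm of [6], so their implementation builds the tree in time $O(dk\log^2k)$.

## 4 Explainable $k$-medians in general norms

**Theorem 2.** *For every unconditional norm on $\mathbb R^d$ and every set of centers, there is a random threshold tree with ratio $6d+1$.*

We first choose a unit of length for each coordinate. The next lemma is a form of Lozanovskii's factorization [11], and we include its short proof.

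**Lemma 5.** *After multiplying each coordinate by a suitable positive number, $\frac1d\|v\|_1\le\|v\|\le\|v\|_\infty$ for all $v$.*

*Proof.* Let $a$ maximize $\prod_ia_i$ among nonnegative vectors in the unit ball. All $a_i$ are positive, so we can rescale to make $a=(1,\dots,1)$. Monotonicity gives $\|v\|\le\|v\|_\infty$. If $v\ge0$ is in the unit ball, then the derivative of $\sum_i\ln(1+s(v_i-1))$ at $s=0$ is nonpositive, by the maximality of $a$. This says that $\|v\|_1\le d$. ∎

Rescaling preserves threshold trees, so we assume these inequalities from now on.

### 4.1 The algorithm for unconditional norms

> **Algorithm 2: Explainable $k$-medians with evenly spaced cuts.**
>
> **Input:** Centers $\mathcal U$.
> 1. Let $L$ be the least integer such that $2^L$ is at least the $\ell_\infty$-diameter of $\mathcal U$.
> 2. Draw $s_1,\dots,s_d$ independently and uniformly from $[0,2^L)$.
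> 3. Consider the cuts $(i,\theta)$ with $\theta\in s_i+2^j\mathbb Z$ for some integer $j\le L$. The **level** of such a cut is the largest such $j$.
> 4. Run Algorithm 1 on these cuts in order of decreasing level, breaking ties arbitrarily.

By Lemma 5 and the triangle inequality, Theorem 2 follows from the next estimate.

**Lemma 6.** *Algorithm 2 satisfies $\mathbb E\|T(x)-c\|_\infty\le6\|x-c\|_1$.*

*Proof.* Let $A_j=A(P)$, where $P$ consists of the cuts of level at least $j$. For $j>L$ this means $A_j=\mathcal U$. For $j\le L$, in each coordinate $i$ there is an outer cut of $P$ within distance $2^j$ on either side of the interval between $x_i$ and $c_i$. Thus, for every $j$,
$$\|\mu-c\|_\infty\le\varepsilon+2^j\qquad\text{for all }\mu\in A_j.\tag{4}$$

We need a counterpart of $\tau$ that does not depend on the level of the first inner cut. For any cut $\omega=(i,\theta)$ separating $x$ and $c$, define $A_j^\omega$ like $A_j$, but with $s_i$ replaced by $\theta$. Let
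$$\lambda(\omega)=\inf\{j:A_j^\omega\text{ contains a center not opposed by }\omega\}.$$
This is $\pm\infty$ or an integer at most $L+1$, and it does not depend on $s_i$.

Now let $\omega=(i,\theta)$ be the first inner cut of the stream, and write $\lambda=\lambda(\omega)$. Let $j_1\ge j_2$ be the levels of the first two inner cuts. We claim that
$$\|T(x)-c\|_\infty\le\varepsilon+2^{j_2+1}+2^\lambda\,\mathbf 1[j_1\ge\lambda-1],\tag{5}$$
where the last term is zero if $\lambda=\pm\infty$.

By Lemma 1(a), $T(x)\in A_{j_1+1}$. With (4), this proves (5) if $j_2=j_1$ or $\lambda=j_1+1$. So assume $j_2<j_1$. Two cases remain.

*Case $\lambda\le j_1$.* Put $j=\max\{\lambda,j_2+1\}\le j_1$. The grids $s_i+2^j\mathbb Z$ and $\theta+2^j\mathbb Z$ coincide, so $A_j=A_j^\omega$. This set contains a center not opposed by $\omega$, and $\omega$ is the only inner cut of level at least $j$. Lemma 1(b) gives $T(x)\in A_j$, and (5) follows.

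*Case $\lambda\ge j_1+2$.* We first check that $A_{j_1+1}\subseteq A^\omega_{j_1+1}$. If $j_1=L$, both sets equal $\mathcal U$. Otherwise the cuts $(i,\theta\pm2^{j_1})$ have level above $j_1$, so they are outer. Hence $x$ and all centers of $A_{j_1+1}$ have their $i$-th coordinate in $(\theta-2^{j_1},\theta+2^{j_1}]$. The only threshold of $\theta+2^{j_1+1}\mathbb Z$ in this interval is $\theta$, which is inner. The grids in the other coordinates are unchanged, so the inclusion holds.

Since $j_1+1<\lambda$, the cut $\omega$ opposes all of $A_{j_1+1}$. Lemma 1(c) then gives $T(x)\in A_{j_2+1}$, which proves (5).

It remains to take expectations. If $\varepsilon<2^j\le2^L$, then coordinate $i$ has at most one inner cut of level at least $j$. It has one with probability $|x_i-c_i|/2^j$, independently of the other coordinates. So $\Pr[j_2\ge j]\le\frac12(\varepsilon/2^j)^2$, and
$$\mathbb E\,2^{j_2}\le\varepsilon+\int_\varepsilon^\infty\frac{\varepsilon^2}{2u^2}\,du=\frac32\varepsilon.$$

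We bound the last term of (5) by summing it over all inner cuts of the stream, each with its own level and its own value of $\lambda$. Fix a coordinate $i$, and condition on all shifts except $s_i$. For each integer $j\le L+1$, this fixes the set $S_j$ of thresholds $\theta$ between $x_i$ and $c_i$ with $\lambda(i,\theta)=j$. The expected number of points of $s_i+2^{j-1}\mathbb Z$ in $S_j$ is $|S_j|/2^{j-1}$, where $|S_j|$ denotes length. Coordinate $i$ therefore contributes at most
$$\sum_j2^j\cdot|S_j|/2^{j-1}\le2|x_i-c_i|.$$
The three terms of (5) thus have expectations at most $\varepsilon$, $3\varepsilon$, and $2\varepsilon$. ∎

### 4.2 Implementation details

For $\ell_p$-norms, Lemma 5 scales all coordinates equally. In general, its vector $a$ solves a convex program. The tree can be built from the top down, since each node uses the first cut of the stream that splits its centers. Scanning the levels at each node takes $O(dk(k+\log\Phi))$ arithmetic operations in total. Here $\Phi$ is the ratio of the largest to the smallest $\ell_\infty$-distance between the rescaled centers.

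## 5 Lower bounds

Both constructions place $M$ copies of each of $k$ centers in the data set, together with some *light* points. For $M$ large enough, an optimal explainable clustering has exactly one center in each leaf. That center also minimizes the cost of its leaf, because its copies outnumber the light points. So it suffices to bound $\sum_x\|x-T(x)\|$ over the light points, for trees $T$ that separate the centers.

### 5.1 Every unconditional norm

We adapt the random constructions of [4, 5, 13], using Lemma 5 to handle all norms at once.

**Theorem 3.** *For every unconditional norm on $\mathbb R^d$ and every $k\ge2$, the price of explainability is $\Omega(\min\{d,\log k\})$, with an absolute implied constant.*

*Proof.* Let $n=\min\{d,\lfloor\log_2k\rfloor\}$, which we may assume is large. Work in the first $n$ coordinates, rescaled so that $\frac1n\|v\|_1\le\|v\|\le\|v\|_\infty$. A *box* is a product of intervals in $[n]^n$, and $\operatorname{vol}(Q)=|Q|/n^n$.

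Draw $k_0=\lceil e^{n/100}\rceil$ centers independently and uniformly from $[n]^n$. With positive probability, both of the following hold.

1. Any two centers are at distance at least $n/8$.
2. Every box $Q$ contains $k_0\operatorname{vol}(Q)$ centers, up to an additive error of $k_0^{0.6}$.

For the first property, each coordinate difference has mean absolute value at least $n/4$. By Hoeffding's inequality, a given pair has $\ell_1$-distance below $n^2/8$ with probability at most $e^{-n/32}=o(k_0^{-2})$. For the second, there are at most $n^{2n}$ boxes, and each fails with probability at most $2\exp(-2k_0^{0.2})$.

For each of these centers $\mu$, add the light points $\mu\pm(1,\dots,1)$. Place the other $k-k_0$ centers far away. The unconstrained cost is at most $2k_0$.

Consider a tree that separates the centers. The grid points reaching any node form a box. Put $\eta=k_0^{-1/4}$. By property 2, the box of every leaf has volume below $\eta$. Stop each path from the root at its first node of volume below $\eta$, and discard the empty boxes. The remaining boxes partition the grid. Each has volume at least $\eta/n$, so there are at most $nk_0^{1/4}$ of them.

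Let $Q$ be one of these boxes, with side lengths $n_1,\dots,n_n$. Let $Q^\circ$ be the box of those $y\in Q$ for which both $y\pm(1,\dots,1)$ reach the same node. Every side with $n_i<n$ loses at least one value in $Q^\circ$. Since $1/n_i\ge\frac1n\ln(n/n_i)$,
$$\frac{\operatorname{vol}(Q^\circ)}{\operatorname{vol}(Q)}\le\exp\Big(-\sum_{i:\,n_i<n}\frac1{n_i}\Big)\le\operatorname{vol}(Q)^{1/n}\le e^{-1/400}.$$

By property 2, the boxes $Q^\circ$ together contain at most $e^{-1/400}k_0+nk_0^{0.85}$ centers. Each of the remaining $\Omega(k_0)$ centers is separated from one of its light points, which then pays at least $n/8-1$. The total cost is $\Omega(nk_0)$. ∎

### 5.2 Centers of small doubling dimension

We use the reduction from hitting set in [2, 7]. The new ingredient is a family of large sets that has small doubling dimension but no small hitting set.

**Theorem 4.** *Let $40\le\delta\le\log_2k$. There is a data set in some $\ell_1^d$, with $k$ optimal centers of doubling dimension at most $\delta$, whose price of explainability is $\Omega(\delta\log(2+\frac{\log k}{\delta}))$.*

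*Proof.* Put $q=\lfloor\delta/40\rfloor$ and $B=64^q$. Let $H=2^g$ be the largest power of two with $B^H<k$. Then
$$H\ge\frac{\log_2k-1}{12q}\ge2+\frac{\log_2k}\delta,$$
so it suffices to prove a lower bound of $gq/4$.

Take a complete $B$-ary tree of depth $H$. Choose a finite set $\Omega$, with the uniform measure, that carries the following mutually independent objects:

- an event $E_v$ of probability $4^{-\operatorname{depth}(v)}$ for each non-root node $v$;
- a uniform random variable $\xi\in[q4^H]$.

For each $h\in\{1,2,4,\dots,H/2\}$, divide the range of $\xi$ into $q16^h$ equal blocks. There are at most $(e16^h)^q\le B^h$ ways to select $q$ blocks. For each node at depth $h$, assign selections to its $B^h$ descendants at depth $2h$ so that every selection occurs. For such a descendant $v$, let $F_v$ be the event that $\xi$ lies in one of its selected blocks. Then $\Pr[F_v]=4^{-\operatorname{depth}(v)}$. For all other nodes, put $F_v=\emptyset$.

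For a leaf $w$, let $Z_w$ be the union of $E_v\cup F_v$ over the non-root nodes $v$ on the path to $w$. Then $\Pr[Z_w]\le2\sum_{j\ge1}4^{-j}=2/3$.

Our coordinates are the $d=|\Omega|$ elements of $\Omega$. The centers are the origin and the indicator vectors $\mu^w$ of the sets $\Omega\setminus Z_w$. The light points are the standard basis vectors, so the unconstrained cost is at most $d$. We use two claims, proved below.

**Claim 1.** These centers have doubling dimension at most $19q$.

**Claim 2.** Every set of at most $gq$ coordinates is contained in some $Z_w$.

To obtain exactly $k$ centers, add equally spaced ones on a distant line. A union of two sets of doubling dimension at most $19q$ has doubling dimension at most $38q+1\le\delta$.

Consider a threshold tree that separates the centers. Let $I$ be the set of coordinates that are cut at a threshold in $[0,1)$ on the path to the origin's leaf. Every $\mu^w$ must have a $1$ in some coordinate of $I$, so $|I|>gq$ by Claim 2. For each $i\in I$, the $i$-th basis vector misses the origin's leaf and pays at least $d/3-1\ge d/4$. The ratio is therefore at least $gq/4$.

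*Proof of Claim 1.* Let distinct leaves $w,w'$ have their lowest common ancestor at depth $h$. Then
$$\tfrac1{12}\,4^{-h}\le\tfrac1d\,\|\mu^w-\mu^{w'}\|_1\le\tfrac43\,4^{-h}.$$
For the upper bound, sum the probabilities of the events below the common ancestor. For the lower bound, let $v$ be the ancestor of $w$ at depth $h+1$. The event $E_v$ is independent of $Z_{w'}$, so $\Pr[E_v\setminus Z_{w'}]\ge4^{-h-1}/3$.

Consider a ball of radius $sd$, and let $h\ge0$ be least with $4^{-h}\le12s$. If the ball is centered at some $\mu^w$, its leaf centers lie in one subtree rooted at depth $\min\{h,H\}$. If it is centered at the origin and contains another center, then $s\ge1/3$ and $h=0$, so the same holds.

That subtree splits into at most $B^3$ subtrees rooted at depth $\min\{h+3,H\}$. The centers in each have diameter at most $sd/4$. Counting the origin, $B^3+1\le2^{19q}$ balls of half the radius suffice.

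*Proof of Claim 2.* Split the coordinates into $g$ groups of size at most $q$, and start at any node of depth $1$. Suppose we are at depth $h$. The values of $\xi$ on the next group lie in at most $q$ blocks. So some descendant $v$ at depth $2h$ has the whole group inside $F_v$, and we move to $v$. After $g$ steps we reach a leaf $w$ such that $Z_w$ contains every group. ∎

## References

[1] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *Journal of the ACM*, 1998.

[2] S. Bandyapadhyay, F. V. Fomin, P. A. Golovach, W. Lochet, N. Purohit, and K. Simonov. How to find a good explanation for clustering? *AAAI*, 2022.

[3] M. Charikar and L. Hu. Near-optimal explainable $k$-means for all dimensions. *SODA*, 2022.

[4] S. Dasgupta, N. Frost, M. Moshkovitz, and C. Rashtchian. Explainable $k$-means and $k$-medians clustering. *ICML*, 2020.

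[5] H. Esfandiari, V. Mirrokni, and S. Narayanan. Almost tight approximation algorithms for explainable clustering. *SODA*, 2022.

[6] B. Gamlath, X. Jia, A. Polak, and O. Svensson. Nearly-tight and oblivious algorithms for explainable clustering. *NeurIPS*, 2021.

[7] A. Gupta, M. R. Pittu, O. Svensson, and R. Yuan. The price of explainability for clustering. *FOCS*, 2023.

[8] P. Indyk and A. Naor. Nearest-neighbor-preserving embeddings. *ACM Transactions on Algorithms*, 2007.

[9] J. Kulkarni. Early discoveries of Algorithmist I: Promise of provable algorithm synthesis at scale. arXiv:2603.22363, 2026.

[10] E. Laber and L. Murtinho. On the price of explainability for some clustering problems. *ICML*, 2021.

[11] G. Ya. Lozanovskii. On some Banach lattices. *Siberian Mathematical Journal*, 1969.

[12] K. Makarychev, I. Papanikolaou, and L. Shan. Dynamic algorithm for explainable $k$-medians clustering under $\ell_p$ norm. *NeurIPS*, 2025.

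[13] K. Makarychev and L. Shan. Near-optimal algorithms for explainable $k$-medians and $k$-means. *ICML*, 2021.

[14] K. Makarychev and L. Shan. Random cuts are optimal for explainable $k$-medians. *NeurIPS*, 2023.
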